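\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\p{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\Q{\mathcal{Q}}
\def\M{\mathcal{M}}
\def\id{\mathds{1}}
\def\eps{\varepsilon}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\ex}{\mathrm{Ex}}

\title{Event exchangeability and the number of subjective probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preference relation is $n$-probabilistically sophisticated if it depends on an act only through the distributions of the act under $n$ probability measures. For $n=1$, this is the property studied by Machina and Schmeidler and by Chew and Sagi. We characterize it for every $n$, in a Savage setting with arbitrary outcomes and no assumed functional form. Call finitely many disjoint non-null events an Ellsberg family if, however they are divided into two groups, no non-null part of one group is exchangeable with a part of the other. Under strict monotonicity, monotone continuity and the absence of atoms, the least number of priors needed to describe a preference equals the largest size of an Ellsberg family. The minimal linear space of atomless priors is unique, and the preference respects stochastic dominance that holds under all of these priors. In the presence of a reference probability, a version of the result holds without any monotonicity. It characterizes continuous scenario-based risk functionals and vector measure games.

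\medskip
\textbf{Keywords}: Probabilistic sophistication, exchangeability, multiple priors, duet expectiles, scenario-based risk measures.
\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Uncertainty is described by a measurable space $(\Omega,\F)$. An act is a measurable map taking finitely many values in a set of outcomes, on which no structure is imposed, and a decision maker ranks acts by a weak order $\succsim$. She is \emph{$n$-probabilistically sophisticated} if there are probability measures $P_1,\dots,P_n$ such that
\begin{equation}\label{eq:nps}
P_i\circ f^{-1}=P_i\circ g^{-1}\ \text{ for } i=1,\dots,n\quad\Longrightarrow\quad f\sim g .
\end{equation}
The case $n=1$ goes back to \cite{MS92}, who separated the question of whether a decision maker has a subjective probability from the question of whether she maximizes expected utility. The general notion is due to \cite{BMWW24}, building on the scenario-based risk functionals of \cite{WZ21}. They showed that an axiom of aversion to concordant disappointments leads to duet expectiles, which satisfy \eqref{eq:nps} with $n=2$. They also observed that the standard axiomatizations of ambiguity models leave the number of priors undetermined.

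In their theorem, the two probabilities are obtained together with one particular formula. We ask what property of behavior is expressed by \eqref{eq:nps} itself. When does a decision maker have $n$ subjective probabilities, regardless of how she uses them, and to what extent are they identified?

Our answer uses the notion of exchangeability of \cite{CS06}. Two disjoint events $A$ and $B$ are \emph{exchangeable} if, for every act that is constant on each of them, swapping the two outcomes is a matter of indifference. We say that disjoint non-null events $E_1,\dots,E_m$ form an \emph{Ellsberg family} if, however they are divided into two groups, no non-null part of the union of one group is exchangeable with a part of the union of the other. The new axiom is
\begin{equation}\label{eq:axiom}
\text{there is no Ellsberg family of $n+1$ events.}
\end{equation}
It bounds the number of kinds of uncertainty that the decision maker cannot trade against one another.

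To illustrate, take the three-color urn of \cite{E61} together with a randomizing device, and a maxmin decision maker who knows that red has probability $1/3$ and is symmetrically unsure about black and yellow. Half of black and half of yellow form an Ellsberg family. Red cannot be added to this family, because it is exchangeable with the union of the two halves, as in the argument of \cite{R61}. The largest Ellsberg families have two members, and two priors describe the preference. The details are in Appendix \ref{app:urn}.

Our main result, Theorem \ref{th:main}, says that this count is always correct. For a non-degenerate preference that is strictly monotone, monotone continuous and has no atoms, \eqref{eq:nps} and \eqref{eq:axiom} are equivalent. Thus
\begin{equation}\label{eq:minmax}
\text{least number of priors}\;=\;\text{largest size of an Ellsberg family},
\end{equation}
where the two sides are finite or infinite together. When they are finite, there is a unique smallest linear space of atomless measures on which the preference is based. The priors are countably additive and entirely endogenous. No lotteries, reference probability, convexity or version of the sure-thing principle are assumed, and two outcomes suffice. Theorem \ref{th:ref} treats preferences that are continuous with respect to a reference probability, as is usual for risk measures. There the characterization holds with signed measures and no monotonicity, and weak monotonicity turns these measures into probabilities.

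For $n=1$ the problem is well understood; see \cite{MS92}, \cite{G95}, \cite{SW00} and \cite{CS06}. The last paper is the closest to ours. Its completeness axiom asks that, of two disjoint events, one be exchangeable with a part of the other, and \eqref{eq:axiom} with $n=1$ is a local form of this requirement. Its result allows finitely additive beliefs and needs neither continuity nor monotonicity, so our contribution concerns $n\ge2$. The recent work of \cite{BMMWW25} on disappointment aversion, of \cite{DP26} on smooth ambiguity, and of \cite{E26} on revealed preference also concerns sophistication with respect to one probability.

Several priors have been derived from behavior under additional structure. \cite{N09} and \cite{AL14} represent an incomplete likelihood relation by a set of priors, taking that relation and its additivity or cancellation properties as primitives. \cite{CS08} obtain one probability on each of several restricted domains. \cite{KMS14} identify relevant measures on a product space under a symmetry assumption. Within vector expected utility, \cite{S09} determines the number of adjustment factors by asking how many acts are needed before their ambiguity can be hedged away, a dimension count similar in spirit to \eqref{eq:axiom}. We know of no earlier behavioral characterization of \eqref{eq:nps} itself for any $n\ge2$.

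The classical proofs first obtain a complete likelihood order on events and then represent it. With two or more priors no such order is available. Moreover, exchangeable events need not have the same probabilities. In the urn above, black and yellow are exchangeable by symmetry, yet the priors must distinguish them. We therefore take a different route. We show that \eqref{eq:axiom} forces the preference to extend continuously to acts with lotteries as outcomes, and we obtain the priors by duality from the directions in which this extension is constant.

Section \ref{sec:axioms} states the axioms and Section \ref{sec:main} the two characterizations. Section \ref{sec:duet} specializes them to one and two priors. Section \ref{sec:discuss} computes the number of priors in several models and treats risk functionals and games. Section \ref{sec:overview} explains the proofs and Section \ref{sec:concl} concludes. Complete proofs are given in the appendices.

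\section{Setting and axioms}\label{sec:axioms}

Let $\Out$ be the set of outcomes and $\X$ the set of acts, that is, of finite-valued maps $f:\Omega\to\Out$ with measurable level sets. For a nonempty finite $\Gamma\subseteq\Out$, the set of $\Gamma$-valued acts is $\X_\Gamma$. An outcome also denotes the corresponding constant act. The act $gAf$ equals $g$ on $A$ and $f$ elsewhere. For disjoint $A$ and $B$, the act $xAyBf$ equals $x$ on $A$, $y$ on $B$ and $f$ elsewhere.

A preference is a complete and transitive relation $\succsim$ on $\X$. An event $A$ is \emph{null} if $gAf\sim f$ for all $f,g\in\X$. Subevents and finite unions of null events are null. The first four axioms are standard.

\renewcommand\theaxiom{ND}
\begin{axiom}[Non-degeneracy]\label{ax:ND}
There are outcomes $x$ and $y$ with $x\succ y$.
\end{axiom}

\renewcommand\theaxiom{SM}
\begin{axiom}[Strict monotonicity]\label{ax:SM}
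For all non-null $A$, all $x,y\in\Out$ and all $f\in\X$, we have $x\succsim y$ if and only if $xAf\succsim yAf$.
\end{axiom}

\renewcommand\theaxiom{MC}
\begin{axiom}[Monotone continuity]\label{ax:MC}
If $f\succ g$, $x\in\Out$ and $A_k\downarrow\varnothing$, then $xA_kf\succ g$ and $f\succ xA_kg$ for all large $k$.
\end{axiom}

\renewcommand\theaxiom{NA}
\begin{axiom}[No atoms]\label{ax:NA}
Every non-null event is the union of two disjoint non-null events.
\end{axiom}

Axioms \ref{ax:ND} and \ref{ax:SM} are postulates P5 and P3 of \cite{S54}. Axioms \ref{ax:MC} and \ref{ax:NA} come from \cite{V64} and \cite{A70}. We call $\succsim$ \emph{monotone} if $f\succsim g$ whenever $f(\omega)\succsim g(\omega)$ for all $\omega$. Axiom \ref{ax:SM} implies monotonicity, as one sees by changing $g$ into $f$ on one event at a time.

An \emph{exchange} is a pair $(A,B)$ of disjoint events such that
\[
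xAyBf\sim yAxBf\qquad\text{for all }x,y\in\Out\text{ and }f\in\X .
\]
Its \emph{support} is $A\cup B$, and it is \emph{nontrivial} if its support is non-null. It lies \emph{inside} a pair $(A_0,B_0)$ if $A\subseteq A_0$ and $B\subseteq B_0$. A pair of disjoint events is \emph{free} if no nontrivial exchange lies inside it.

Write $[m]=\{1,\dots,m\}$. For events $E_1,\dots,E_m$ and $I\subseteq[m]$, put $E_I=\bigcup_{i\in I}E_i$ and $I^c=[m]\setminus I$. Disjoint non-null events $E_1,\dots,E_m$ form an \emph{Ellsberg family} if $(E_I,E_{I^c})$ is free for every $I\subseteq[m]$. The \emph{rank} of $\succsim$ is the supremum of the sizes of its Ellsberg families. Since a subfamily of an Ellsberg family is an Ellsberg family, the following axiom says that the rank is at most $n$.

\renewcommand\theaxiom{EX$_n$}
\begin{axiom}[Exchangeability of order $n$]\label{ax:EX}
For any disjoint non-null events $E_1,\dots,E_{n+1}$, there is $I\subseteq[n+1]$ such that some nontrivial exchange lies inside $(E_I,E_{I^c})$.
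\end{axiom}

The axiom asks for a single exchange, which may be arbitrarily small. It does not say which division $I$ works, and it imposes no consistency between different exchanges.

All measures are finite and countably additive unless stated otherwise, and $\M_1$ is the set of probability measures on $(\Omega,\F)$. A signed measure is atomless if its total variation is. For a set $\Q$ of signed measures, $\succsim$ is \emph{$\Q$-based} if $f\sim g$ whenever $\nu(f=x)=\nu(g=x)$ for all $\nu\in\Q$ and $x\in\Out$. Thus \eqref{eq:nps} says that $\succsim$ is based on at most $n$ elements of $\M_1$.

Being $\Q$-based depends only on the linear span of $\Q$, so the span is the most that can be identified. A finite-dimensional linear space $L$ of atomless signed measures is called the \emph{prior space} of $\succsim$ if $\succsim$ is $L$-based and $L$ is contained in every other such space on which $\succsim$ is based. By definition, there is at most one prior space.

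\section{Representation results}\label{sec:main}

\subsection{The purely subjective case}

\begin{theorem}\label{th:main}
Let $\succsim$ satisfy Axioms \ref{ax:ND}, \ref{ax:SM}, \ref{ax:MC} and \ref{ax:NA}, and let $n\in\N$. The following are equivalent.
\begin{enumerate}[(i)]
\item Axiom \ref{ax:EX} holds.
\item The preference is $n$-probabilistically sophisticated.
\item The preference has a prior space $L$, which has dimension at most $n$ and is spanned by $\mathcal P=L\cap\M_1$.
\end{enumerate}
In this case, $\dim L$ is the rank of $\succsim$, an event $A$ is null if and only if $P(A)=0$ for all $P\in\mathcal P$, and
\begin{equation}\label{eq:fsd}
P(\{\omega:f(\omega)\succsim x\})\ge P(\{\omega:g(\omega)\succsim x\})\ \text{ for all }P\in\mathcal P,\ x\in\Out\quad\Longrightarrow\quad f\succsim g .
\end{equation}
\end{theorem}

The equivalence of (i) and (ii) for every $n$ is the identity \eqref{eq:minmax}. The probabilities in (ii) are not assumed to be atomless. If the rank is a finite number $d$, then $\mathcal P$ is a compact convex set of dimension $d-1$, determined by the preference. Any $d$ linearly independent members of $\mathcal P$ can serve as the priors in \eqref{eq:nps}, and no other $d$ atomless probabilities can. Property \eqref{eq:fsd} corresponds to the monotonicity with respect to stochastic dominance in \cite{MS92}.

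\subsection{The case of a reference probability}

Some functionals of interest, such as the maximum of Expected Shortfalls computed under several scenarios, are not strictly monotone. They are usually defined on a given probability space, and then Axiom \ref{ax:SM} can be dropped. For $\p\in\M_1$, we call $\succsim$ \emph{$\p$-continuous} if, for every finite $\Gamma$, it is represented on $\X_\Gamma$ by a real function $U_\Gamma$ that is continuous for the pseudometric $\p(f\ne g)$. This property depends only on the null sets of $\p$.

\begin{theorem}\label{th:ref}
Let $\p\in\M_1$ be atomless, let $\succsim$ be $\p$-continuous, and let $n\in\N$. The following are equivalent.
\begin{enumerate}[(i)]
\item Axiom \ref{ax:EX} holds.
\item The preference is based on at most $n$ atomless signed measures.
\item The preference has a prior space $L$ of dimension at most $n$.
\end{enumerate}
In this case, the following statements hold.
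\begin{enumerate}[(a)]
\item The rank of $\succsim$ is $\dim L$. Every element of $L$ vanishes on null events and is absolutely continuous with respect to $\p$.
\item For a basis $\nu_1,\dots,\nu_d$ of $L$, the value $U_\Gamma(f)$ is a continuous function of the matrix $(\nu_i(f=x))_{i\in[d],\,x\in\Gamma}$, which ranges over a compact convex set.
\item If $\succsim$ is monotone, then $L$ is spanned by $\mathcal P=L\cap\M_1$, and \eqref{eq:fsd} holds.
\end{enumerate}
\end{theorem}

The two theorems are linked by the next result, which also shows that statement (b) holds in the setting of Theorem \ref{th:main}.

\begin{proposition}\label{prop:ref}
Under Axioms \ref{ax:ND}, \ref{ax:SM}, \ref{ax:MC}, \ref{ax:NA} and \ref{ax:EX}, the preference is $\p$-continuous for some atomless $\p\in\M_1$.
\end{proposition}

\section{One and two priors}\label{sec:duet}

Under Axioms \ref{ax:ND} and \ref{ax:SM}, a non-null event is never exchangeable with a null one, so the divisions $I=\varnothing$ and $I=[n+1]$ play no role in Axiom \ref{ax:EX}. For $n=1$, Theorem \ref{th:main} therefore says that probabilistic sophistication holds exactly when any two disjoint non-null events contain exchangeable non-null parts. This is a countably additive variant of the theorem of \cite{CS06}.

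For $n=2$, the set $\mathcal P$ is a segment or a point, and its endpoints are a canonical pair of priors. We obtain a description of all preferences that share the two-probability structure of duet expectiles.

\begin{corollary}\label{cor:duet}
Under Axioms \ref{ax:ND}, \ref{ax:SM}, \ref{ax:MC} and \ref{ax:NA}, the following are equivalent.
\begin{enumerate}[(i)]
\item Among any three disjoint non-null events, one has a non-null part that is exchangeable with a part of the union of the other two.
\item There are atomless $P,Q\in\M_1$ such that $f\succsim g$ whenever $f$ first-order stochastically dominates $g$ under both $P$ and $Q$.
\end{enumerate}
\end{corollary}

\section{Discussions}\label{sec:discuss}

\subsection{The rank of some familiar models}

For mutually absolutely continuous $P,Q\in\M_1$ and $\alpha\in(0,1)$, the duet expectile $\ex_\alpha^{P,Q}(f)$ of a real-valued act is the solution $c$ of $\alpha\E^P[(f-c)_+]=(1-\alpha)\E^Q[(c-f)_+]$. The next result covers this model and the finite versions of the models of \cite{GS89} and \cite{KMM05}.

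\begin{proposition}\label{prop:models}
Let $\Q$ be a nonempty finite set of atomless probabilities and let $u:\Out\to\R$ be non-constant. The prior space is the linear span of $\Q$ if $\succsim$ is represented by any of the following:
\begin{enumerate}[(i)]
\item $\ex_\alpha^{P,Q}(u(f))$, where $\Q=\{P,Q\}$;
\item $\min_{Q\in\Q}\E^Q[u(f)]$;
\item $\sum_{Q\in\Q}c_Q\,\theta(\E^Q[u(f)])$, where $c_Q>0$ and $\theta:\R\to\R$ is strictly increasing and strictly concave.
\end{enumerate}
\end{proposition}

Every positive integer is thus the rank of some preference. A duet expectile has rank two if $P\neq Q$ and rank one otherwise. The rank should be distinguished from the dimension of a general maxmin set of priors. An ordinary expectile with $\alpha<1/2$ has rank one, although its maxmin set is infinite-dimensional, because that set describes an attitude toward risk under a single probability.

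\subsection{Scenario-based risk functionals and measure games}

\cite{WZ21} study functionals $\rho$ on $L^\infty$ that are based on a given set of scenarios $\Q$, meaning that $\rho(X)=\rho(Y)$ when $X$ and $Y$ have the same distribution under every member of $\Q$. Theorem \ref{th:ref} tells from $\rho$ alone whether finitely many such scenarios exist, and how many are needed.

\begin{corollary}\label{cor:risk}
Let $\p$ be atomless. Let $\rho:L^\infty(\p)\to\R$ be increasing, strictly increasing on constants, and continuous along bounded almost surely convergent sequences. Then $\rho$ is based on at most $n$ probabilities that are absolutely continuous with respect to $\p$ if and only if the preference it represents on simple random variables satisfies Axiom \ref{ax:EX}.
\end{corollary}

With two outcomes, a functional is a set function $v$. An exchange is then a disjoint pair with $v(C\cup A)=v(C\cup B)$ for all $C$ disjoint from $A\cup B$. Suppose that $v$ is continuous for the pseudometric $\p(A\triangle B)$, with $\p$ atomless. By Theorem \ref{th:ref}, it is a function of $n$ atomless signed measures if and only if Axiom \ref{ax:EX} holds. This is an intrinsic description, within the class of such continuous games, of the vector measure games of \cite{AS74}.

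\section{Overview of the proofs}\label{sec:overview}

That $n$ priors imply Axiom \ref{ax:EX} is the easy direction. The vectors of probabilities of $n+1$ events are linearly dependent. As in Radon's theorem, the signs of the coefficients divide the events into two groups, and Lyapunov's theorem turns the coefficients into subevents. The converse has four steps.

\emph{Step 1: compactness.} We show that any sequence of acts with values in a fixed finite set has a subsequence that can be made convergent by performing exchanges (Lemma \ref{lem:compact}). If the exchanges stalled on some region, the free pairs left over at different indices could be intersected to form an Ellsberg family of size $n+1$. This argument is modeled on the dichotomy of \cite{R74} between convergent and independent sequences of sets. It uses no additive measure.

\emph{Step 2: a reference probability.} By a theorem of \cite{T04}, the standard axioms give a continuous submeasure whose zero sets are the null events. Such a submeasure need not be equivalent to a measure \citep{T08}. Step 1 supplies the uniformity needed to apply the theorem of \cite{KR83}, which gives Proposition \ref{prop:ref}.

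\emph{Step 3: subjective randomization.} The reference probability has no reason to be preserved by exchanges. However, the discrepancies of two families of exchanges can be made to cancel, so any $2n+2$ events admit an exchange that nearly preserves it. We deduce that two disjoint events with nearly the same probability in every cell of a suitable finite partition are exchangeable, up to a small remainder (Lemma \ref{lem:transport}). The proof combines an approximation property akin to that of Vapnik--Chervonenkis classes in \cite{AN12} with a pigeonhole argument over successively finer partitions. It follows that the preference extends continuously to the lottery-valued acts of \cite{AA63}. Extensions of this kind appear in \cite{AS74}, for games built from measures, and in \cite{M04}, under smoothness. Here the extension is a consequence of the axioms.

\emph{Step 4: duality.} The directions in which the extension is constant form a weak$^*$ closed subspace $W$ of $L^\infty$. Applying Axiom \ref{ax:EX} to thinly spread parts of $n+1$ events shows that $W$ has codimension at most $n$ (Lemma \ref{lem:dim}). Its annihilator is the prior space, and monotonicity implies that this space has a basis of probabilities.

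\section{Conclusion}\label{sec:concl}

The number of subjective probabilities of a decision maker can be read from her indifferences: it is the size of her largest Ellsberg family. This characterizes $n$-probabilistic sophistication for every $n$ and identifies the priors up to their linear span, independently of any model of how they are combined. Our arguments rely on monotone continuity and on the absence of atoms. We have not treated finitely additive priors or state spaces with atoms.

\appendix

\section{Full proofs of Theorems \ref{th:main} and \ref{th:ref}}

Throughout this appendix $n$ may be any nonnegative integer.

\subsection{Three known results and the easy direction}

A \emph{submeasure} is a finite, monotone and subadditive set function $\kappa$ with $\kappa(\varnothing)=0$. It is \emph{continuous} if $\kappa(A_k)\to0$ whenever $A_k\downarrow\varnothing$. It is \emph{uniformly exhaustive} if for every $\eps>0$ there is $m$ such that, among any $m$ disjoint events, one has submeasure less than $\eps$. Besides textbook facts, we use the following results.

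\begin{itemize}
\item \emph{Lyapunov's theorem}, in the form of \cite{DWW51}. Let $\nu_1,\dots,\nu_m$ be atomless signed measures, and let $(\phi_x)_{x\in\Gamma}$ be finitely many nonnegative measurable functions with sum one. There is a measurable partition $(A_x)_{x\in\Gamma}$ with $\nu_i(A_x)=\int\phi_x\,\mathrm d\nu_i$ for all $i$ and $x$.
\item \emph{The theorem of \cite{T04}.} A $\sigma$-complete Boolean algebra carries a strictly positive continuous submeasure if it has the following two properties. First, its nonzero elements are covered by countably many classes, none containing an infinite disjoint family (the $\sigma$-finite chain condition). Second, given a sequence of partitions of unity, every nonzero element contains a nonzero element that meets only finitely many members of each (weak distributivity).
\item \emph{The theorem of \cite{KR83}.} For every uniformly exhaustive submeasure $\tau$ there is a finitely additive measure $\mu$ such that, for all sequences of events, $\tau(A_k)\to0$ if and only if $\mu(A_k)\to0$.
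\end{itemize}

\begin{lemma}\label{lem:radon}
If $\succsim$ is based on $n$ signed measures that are atomless outside some null event, then Axiom \ref{ax:EX} holds.
\end{lemma}

\begin{proof}
Let $\nu$ be the vector of these measures and let $E_1,\dots,E_{n+1}$ be disjoint and non-null. After removing the null event, we may assume that $\nu$ is atomless on each $E_i$. Choose real numbers $c_i$ with $\sum_ic_i\nu(E_i)=0$ and $\max_i|c_i|=1$. By Lyapunov's theorem there are $T_i\subseteq E_i$ with $\nu(T_i)=|c_i|\nu(E_i)$, where we take $T_i=E_i$ if $|c_i|=1$. For $I=\{i:c_i>0\}$ we have $\nu(T_I)=\nu(T_{I^c})$. Hence $(T_I,T_{I^c})$ is an exchange, and its support contains some $E_i$.
\end{proof}

\subsection{A submeasure for the null events}

The next subsection will use the following condition.

\medskip\noindent\textbf{Condition (S).} Axiom \ref{ax:NA} holds, and $\kappa$ is a continuous submeasure whose zero sets are exactly the null events. For each finite $\Gamma$, the preference on $\X_\Gamma$ has a representation $U_\Gamma$ that is continuous for the pseudometric $\kappa(f\neq g)$.
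\medskip

We record some consequences of the first sentence of (S). A continuous submeasure is countably subadditive and tends to zero along disjoint sequences. Hence every disjoint family of non-null events is countable. By Axiom \ref{ax:NA}, a non-null event contains infinitely many disjoint non-null events, and therefore non-null events of arbitrarily small submeasure. Given an event, a maximal disjoint family of such small subevents is countable and covers it up to a null event, and the union of all but finitely many of its members is small. Thus \emph{every event has finite partitions into events of arbitrarily small submeasure}.

\begin{lemma}\label{lem:sub}
Under Axioms \ref{ax:ND}, \ref{ax:SM}, \ref{ax:MC} and \ref{ax:NA}, there is a continuous submeasure whose zero sets are the null events, and every such submeasure satisfies (S).
\end{lemma}

\begin{proof}
Fix $x\succ y$ and write $b(A)=xAy$. By Axiom \ref{ax:SM}, $A$ is non-null if and only if $b(A)\succ y$. Suppose that null events $A_k$ increase to a non-null event $A$. Axiom \ref{ax:MC}, applied to $A\setminus A_k\downarrow\varnothing$, gives $b(A_k)\succ y$ for large $k$, which is false. So the null events form a $\sigma$-ideal. We check the hypotheses of Todorcevic's theorem for the quotient algebra.

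The tail unions of an infinite disjoint sequence of non-null events are non-null events $T_k\downarrow\varnothing$. By Axiom \ref{ax:MC}, every non-null event belongs to one of the classes $\{A:b(A)\succsim b(T_k)\}$. If $A_1,A_2,\dots$ are disjoint, the same axiom gives $b(T_k)\succ b(\bigcup_{i\ge j}A_i)\succsim b(A_j)$ for large $j$. This proves the $\sigma$-finite chain condition. In particular, partitions of unity in the quotient come from countable partitions of $\Omega$.

Take a sequence of countable partitions of $\Omega$ and a non-null event $E_0$. Choose a non-null $T$ with $b(E_0)\succ b(T)$. By Axiom \ref{ax:MC} we can define $E_j$ recursively, as the intersection of $E_{j-1}$ with a finite union of members of the $j$th partition, so that $b(E_j)\succ b(T)$. Let $E=\bigcap_jE_j$. If $b(T)\succ b(E)$, then Axiom \ref{ax:MC}, applied to $E_j\setminus E\downarrow\varnothing$, gives $b(T)\succ b(E_j)$ for large $j$, a contradiction. So $E$ is non-null, which proves weak distributivity. The required submeasure therefore exists.

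Let $\kappa$ be any such submeasure. Fix $\Gamma$, with a best outcome $\overline x$ and a worst outcome $\underline x$. If $\overline x\sim\underline x$, take $U_\Gamma$ constant. Otherwise, we first show that $\{f\in\X_\Gamma:f\succ g\}$ is open. If not, there are $f\succ g$ and $f_k\precsim g$ in $\X_\Gamma$ with $\sum_k\kappa(f_k\neq f)<\infty$. The events $B_k=\bigcup_{j\ge k}\{f_j\neq f\}$ decrease to a null event $B$. Monotonicity and Axiom \ref{ax:MC} give
\[
f_k\succsim\underline xB_kf\sim\underline x(B_k\setminus B)f\succ g
\]
for large $k$, a contradiction. In the same way, $\{f\in\X_\Gamma:g\succ f\}$ is open.

Choose successively finer partitions of $\Omega$ into finitely many non-null events, such that each cell is properly divided at each stage and the largest submeasure of a cell tends to zero. Match them with nested partitions of $[0,1]$, dividing each interval into as many equal parts as the corresponding cell. For an endpoint $s$, let $\Omega_s$ be the union of the cells matched with intervals to the left of $s$. For general $t\in[0,1]$, let $\Omega_t$ be the union of $\Omega_s$ over endpoints $s\le t$. Then $\Omega_t\setminus\Omega_s$ is non-null for $s<t$. It is covered by two cells of any given partition when $t-s$ is small enough.

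Consequently, $g_t=\overline x\Omega_t\underline x$ is a continuous path from $\underline x$ to $\overline x$ that is strictly increasing in preference. By connectedness of $[0,1]$, every $f\in\X_\Gamma$ is indifferent to exactly one $g_t$. Put $U_\Gamma(f)=t$. This function represents $\succsim$, and it is continuous because the strict contour sets are open.
\end{proof}

\subsection{Compactness}

In this subsection we assume (S).

\begin{lemma}\label{lem:union}
\begin{enumerate}[(i)]
\item If $(A_j,B_j)$ are countably many exchanges with disjoint supports, then $(\bigcup_jA_j,\bigcup_jB_j)$ is an exchange.
\item Inside every pair $(A,B)$ of disjoint events there is an exchange $(A',B')$ such that $(A\setminus A',B\setminus B')$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), swap the two outcomes on $(A_1,B_1)$, then on $(A_2,B_2)$, and so on. Each swap preserves indifference, and the resulting acts converge to the act in which all swaps are made. For (ii), take a maximal family of nontrivial exchanges inside $(A,B)$ with disjoint supports. It is countable, so (i) applies.
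\end{proof}

A sequence of events $(R_k)$ \emph{vanishes on} $Z$ if $\kappa(R_k\cap Z)\to0$. It is \emph{thick on} $G$ if $\liminf_k\kappa(R_k\cap H)>0$ for every non-null $H\subseteq G$. Both properties pass to subsequences.

\begin{lemma}\label{lem:thick}
\begin{enumerate}[(i)]
\item Every sequence of events has a subsequence that vanishes on some event $Z$ and is thick on $Z^c$.
\item Let $E_1,\dots,E_N$ be non-null. For each $I\subseteq[N]$, let $(R^I_k)_k$ be thick on every $E_i$. Then there are indices $k_I$ such that all the events $E_i\cap\bigcap_IR^I_{k_I}$, $i\in[N]$, are non-null.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that we have a subsequence vanishing on disjoint events $H_1,\dots,H_{r-1}$. Let $s_r$ be the supremum of $\kappa(H)$ over the events $H$ that are disjoint from these and on which some further subsequence vanishes. Choose such an event $H_r$ with $\kappa(H_r)\ge s_r/2$, and pass to the corresponding subsequence. The $H_r$ are disjoint, so $s_r\to0$. The diagonal subsequence vanishes on every $H_r$, and hence on $Z=\bigcup_rH_r$ by continuity of $\kappa$. If a subsequence of it vanishes on $H\subseteq Z^c$, then $\kappa(H)\le s_r$ for all $r$, so $H$ is null.

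(ii) Treat the sets $I$ one at a time. By thickness, for all large $k$ the event $R^I_k$ meets each of the $N$ current non-null subevents in a non-null event.
\end{proof}

Let $\Lambda$ be a finite set. A \emph{labelling} is a measurable map $\ell:\Omega\to\Lambda$. A \emph{move} takes two distinct labels $a,b$ and an exchange inside $(\{\ell=a\},\{\ell=b\})$, and swaps $a$ and $b$ on its support. If $\ell'$ is obtained from $\ell$ by finitely many moves, then
\begin{equation}\label{eq:moves}
\chi\circ\ell'\sim\chi\circ\ell\qquad\text{for every map }\chi:\Lambda\to\Out .
\end{equation}

\begin{lemma}\label{lem:compact}
Assume Axiom \ref{ax:EX}. Let $\ell_k:\Omega\to\Lambda$ be labellings and let $D_k$ be events with $\kappa(D_k)\to0$. There is a labelling $\ell$ such that, along a subsequence, $\kappa(\ell_k'\neq\ell)\to0$, where $\ell_k'$ is obtained from $\ell_k$ by finitely many moves with supports disjoint from $D_k$.
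\end{lemma}

\begin{proof}
We proceed in stages. A stage consists of a subsequence of indices, labellings obtained from the original ones by finitely many permitted moves (still written $\ell_k$), and events $Z_a$, $a\in\Lambda$, such that
\[
S^a_k=\{\ell_k=a\}\setminus D_k\quad\text{vanishes on }Z_a .
\]
Initially all $Z_a$ are empty. Let $G$ be the set of states that lie outside at least two of the $Z_a$. Put $N=n+1$ and $c=(2N2^N|\Lambda|^2)^{-1}$.

\emph{We claim that there is a next stage, in which one $Z_a$ is enlarged by an event $H$ disjoint from it, with $\kappa(H)\ge c\,\kappa(G)$, and the others are unchanged.} If $G$ is null, take $H=\varnothing$. Otherwise choose $a\neq b$ such that $G'=(Z_a\cup Z_b)^c$ has $\kappa(G')\ge\kappa(G)/|\Lambda|^2$. Cut $G'$ into finitely many pieces of submeasure at most $s=\kappa(G')/(2N)$. Collect pieces until their union first has submeasure at least $s$; it then has submeasure at most $2s$. By subadditivity this can be done $N$ times. We obtain disjoint $E_1,\dots,E_N\subseteq G'$ with $\kappa(E_i)\ge s$.

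For each $I\subseteq[N]$ and each $k$, apply Lemma \ref{lem:union}(ii) to $(S^a_k\cap E_I,\,S^b_k\cap E_{I^c})$, and let $R^I_k$ be the union of the two remaining events. Thus
\begin{equation}\label{eq:free}
(R^I_k\cap E_I,\ R^I_k\cap E_{I^c})\quad\text{is free}.
\end{equation}
By Lemma \ref{lem:thick}(i), pass to a subsequence along which, for every $I$, the sequence $(R^I_k)$ vanishes on an event $Y_I$ and is thick on its complement. Suppose that all the events $E_i\setminus\bigcup_IY_I$ were non-null. Lemma \ref{lem:thick}(ii) would give non-null $E_i'\subseteq E_i\cap\bigcap_IR^I_{k_I}$. By \eqref{eq:free}, these would form an Ellsberg family of size $n+1$, contrary to Axiom \ref{ax:EX}. So some $E_i$ is covered by the $2^N$ events $Y_I$ up to a null event. For some $I$, the event $H=E_i\cap Y_I$ then has $\kappa(H)\ge2^{-N}s\ge c\,\kappa(G)$.

For this $I$ and each $k$, make the move given by the exchange that was removed. If $i\in I$, the new $S^a_k\cap E_i$ equals $R^I_k\cap E_i$, so it vanishes on $H$, and we add $H$ to $Z_a$. If $i\notin I$, the same holds with $b$ in place of $a$. The move involves only the labels $a$ and $b$ and takes place outside $Z_a\cup Z_b$, so all earlier vanishing properties are preserved. This proves the claim.

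Iterate, and use a superscript $r$ for the objects at stage $r$. The events $H^r$ added to a given $Z_a$ are disjoint, so $\kappa(H^r)\to0$, and hence $\kappa(G^r)\to0$. Each event $\bigcap_aZ^r_a$ is null, since $D_k$ and the events $S^{a,r}_k$ cover $\Omega$ and all vanish on it. Outside the null event $\bigcap_rG^r\cup\bigcup_r\bigcap_aZ^r_a$, the sets $\{a:\omega\notin Z^r_a\}$ are nonempty, decrease with $r$, and eventually consist of a single label. Call this label $\ell(\omega)$, and let $\ell$ be constant on the null event. Up to a null event,
\[
\{\ell^r_k\neq\ell\}\subseteq G^r\cup D_k\cup\bigcup_{a}(S^{a,r}_k\cap Z^r_a).
\]
We can therefore choose increasing indices $k_r$, with $k_r$ in the $r$th subsequence, such that $\kappa(\ell^r_{k_r}\neq\ell)\le\kappa(G^r)+1/r$. The labellings $\ell^r_{k_r}$ are as required.
\end{proof}

\begin{lemma}\label{lem:uc}
Under Axiom \ref{ax:EX}, each $U_\Gamma$ is uniformly continuous.
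\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and $f_k,g_k\in\X_\Gamma$ with $|U_\Gamma(f_k)-U_\Gamma(g_k)|\ge\delta$ and $\kappa(D_k)\to0$, where $D_k=\{f_k\neq g_k\}$. Apply Lemma \ref{lem:compact} to the labellings $f_k$. The moves avoid $D_k$, so they can also be made on $g_k$. Along a subsequence we get $f_k'\sim f_k$ and $g_k'\sim g_k$ that converge to the same act. This contradicts the continuity of $U_\Gamma$ at that act.
\end{proof}

\subsection{Proposition \ref{prop:ref}}

\begin{proof}[Proof of Proposition \ref{prop:ref}]
Condition (S) holds by Lemma \ref{lem:sub}. Fix $x\succ y$ and put $v(A)=U_{\{x,y\}}(xAy)$, normalized so that $v(\varnothing)=0$ and $v(\Omega)=1$. We claim that, for events with $C_k\cap E_k=\varnothing$,
\begin{equation}\label{eq:context}
v(C_k\cup E_k)-v(C_k)\to0\quad\Longleftrightarrow\quad v(E_k)\to0 .
\end{equation}
If not, then along a subsequence one of these two quantities tends to zero and the other is bounded away from zero. Apply Lemma \ref{lem:compact}, with $D_k=\varnothing$, to the labellings with level sets $C_k$, $E_k$ and $(C_k\cup E_k)^c$. By \eqref{eq:moves} and continuity, there are disjoint $C,E$ such that, along a further subsequence,
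\[
v(C_k)\to v(C),\qquad v(E_k)\to v(E),\qquad v(C_k\cup E_k)\to v(C\cup E).
\]
By Axiom \ref{ax:SM}, each of $v(C\cup E)-v(C)$ and $v(E)$ is zero exactly when $E$ is null. This contradiction proves \eqref{eq:context}.

Define $\tau(E)=\sup_{C\in\F}\,(v(C\cup E)-v(C))$. This function is monotone, and it is subadditive by telescoping. Its zero sets are the null events. Since $v$ is monotone, the supremum can be restricted to $C$ disjoint from $E$. Hence, by \eqref{eq:context},
\begin{equation}\label{eq:tau}
v(E_k)\to0\quad\Longrightarrow\quad\tau(E_k)\to0 .
\end{equation}

Suppose that for some $\eps>0$ and every $m$ there are $m$ disjoint events with $\tau\ge\eps$. One of them, $E_m$, satisfies $v(C_m\cup E_m)-v(C_m)\le1/m$, where $C_m$ is the union of those listed before it. Then \eqref{eq:context} and \eqref{eq:tau} give $\tau(E_m)\to0$, a contradiction. So $\tau$ is uniformly exhaustive.

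Let $\p$ be the finitely additive measure given by the Kalton--Roberts theorem, normalized to total mass one. Its zero sets are the null events. If $A_k\downarrow\varnothing$, then $v(A_k)\to0$, so $\tau(A_k)\to0$ and $\p(A_k)\to0$. Thus $\p$ is countably additive, and it is atomless by Axiom \ref{ax:NA}. Lemma \ref{lem:sub} with $\kappa=\p$ shows that $\succsim$ is $\p$-continuous.
\end{proof}

\subsection{Extension to mixed acts}\label{app:ext}

In this subsection and the next, we assume Axiom \ref{ax:EX} and condition (S) with $\kappa=\p$, an atomless probability. Partitions are finite and measurable.

\begin{lemma}\label{lem:small}
Let $E_1,\dots,E_{n+1}$ be disjoint with $\p(E_i)\ge p>0$, and let $\eta>0$. For some $I\subseteq[n+1]$ there are countably many exchanges inside $(E_I,E_{I^c})$ whose supports are disjoint, have probability at most $\eta$ each, and have total probability at least $2^{-n-1}p$.
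\end{lemma}

\begin{proof}
Take a maximal family of nontrivial exchanges with disjoint supports of probability at most $\eta$, each lying inside $(E_I,E_{I^c})$ for some $I$. It is countable. If every $E_i$ had a non-null uncovered part, we could apply Axiom \ref{ax:EX} to small non-null subevents of these parts and enlarge the family. So some $E_i$ is covered almost surely, and the total probability is at least $p$. One of the $2^{n+1}$ sets $I$ accounts for at least $2^{-n-1}p$.
\end{proof}

An exchange $(A,B)$ is \emph{$\eps$-balanced} if $|\p(A)-\p(B)|\le\eps\,\p(A\cup B)$.

\begin{lemma}\label{lem:bal}
Let $\eps>0$ and let $E_1,\dots,E_{2n+2}$ be disjoint and non-null. For some $I\subseteq[2n+2]$, a nontrivial $\eps$-balanced exchange lies inside $(E_I,E_{I^c})$.
\end{lemma}

\begin{proof}
Put $c=2^{-n-2}\min_i\p(E_i)$ and $\eta=\eps c$. Apply Lemma \ref{lem:small} to the first $n+1$ events and, separately, to the last $n+1$ events. Call $\p(A)-\p(B)$ the discrepancy of $(A,B)$. In each of the two families, keep either the exchanges with nonnegative discrepancy or those with nonpositive discrepancy, so that the total probability remains at least $c$. A family can be reversed, by replacing each $(A,B)$ with $(B,A)$ and its index set with the complement. We may thus assume that the discrepancies are nonnegative in the first family and nonpositive in the second.

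Take the whole of the family whose total discrepancy is smaller in absolute value. The partial sums of the discrepancies in the other family start at zero and move in steps of size at most $\eta$. So adding a suitable initial segment of that family brings the total discrepancy into $[-\eta,\eta]$. By Lemma \ref{lem:union}(i), the union of the chosen exchanges is an exchange. Its support has probability at least $c$, so it is nontrivial and $\eps$-balanced. It lies inside $(E_I,E_{I^c})$, where $I$ is the union of the two index sets.
\end{proof}

For a partition $\pi$ and disjoint events $A$ and $B$, define
\[
O_\pi(A,B)=\sum_{C\in\pi}\min\{\p(A\cap C),\p(B\cap C)\},\qquad
\Delta_\pi(A,B)=\sum_{C\in\pi}|\p(A\cap C)-\p(B\cap C)| .
\]
When $\pi$ is refined, $O_\pi$ decreases and $\Delta_\pi$ increases, and
\begin{equation}\label{eq:OD}
\p(A\cup B)=2\,O_\pi(A,B)+\Delta_\pi(A,B).
\end{equation}
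We call $(A,B)$ \emph{$(\eps,\pi)$-free} if no nontrivial $\eps$-balanced exchange lies inside $(A\cap C,B\cap C)$ for any $C\in\pi$.

\begin{lemma}\label{lem:reg}
For every $\eps>0$ and every partition $\pi$, there is a refinement $\pi'$ of $\pi$ such that $O_{\pi'}(A,B)\le\eps$ for all $(\eps,\pi)$-free pairs $(A,B)$.
\end{lemma}

\begin{proof}
Suppose not. Starting from $\pi_1=\pi$, choose an $(\eps,\pi)$-free pair $(A_k,B_k)$ with $O_{\pi_k}(A_k,B_k)>\eps$, and let $\pi_{k+1}$ be generated by $\pi_k$, $A_k$ and $B_k$. Along a subsequence, $\id_{A_k}\to a$ and $\id_{B_k}\to b$ weakly in $L^2(\p)$. The limits are measurable with respect to the $\sigma$-algebra generated by all the $\pi_k$. For $j\le k$ we have $O_{\pi_j}(A_k,B_k)>\eps$. Letting $k\to\infty$ gives
\[
\E\big[\min\{\E[a\mid\pi_j],\,\E[b\mid\pi_j]\}\big]\ge\eps .
\]
By martingale convergence, $\E[\min\{a,b\}]\ge\eps$. So some cell of $\pi$ contains a non-null event $G$ on which $a>0$ and $b>0$. Along the subsequence, both $(A_k)$ and $(B_k)$ are thick on $G$.

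Divide $G$ into non-null events $E_1,\dots,E_{2n+2}$. For $I\subseteq[2n+2]$, the sequence $R^I_k=(A_k\cap E_I)\cup(B_k\cap E_{I^c})$ is thick on every $E_i$. Lemma \ref{lem:thick}(ii) gives indices $k_I$ and non-null $E_i'\subseteq E_i$ such that $E'_I\subseteq A_{k_I}$ and $E'_{I^c}\subseteq B_{k_I}$ for every $I$. These events lie in one cell of $\pi$, so no nontrivial $\eps$-balanced exchange lies inside any $(E'_I,E'_{I^c})$. This contradicts Lemma \ref{lem:bal}.
\end{proof}

\begin{lemma}\label{lem:transport}
For every $\eps>0$ there is a partition $\pi$ with the following property. Inside every pair $(A,B)$ of disjoint events there is an exchange $(A',B')$ with
\[
\p(A\setminus A')+\p(B\setminus B')\le4\eps+\Delta_\pi(A,B).
\]
\end{lemma}

\begin{proof}
Fix an integer $J\ge1/\eps$. Let $\pi_0=\{\Omega\}$, let $\pi_{j+1}$ be the refinement of $\pi_j$ given by Lemma \ref{lem:reg}, and put $\pi=\pi_J$.

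Set $(A_J,B_J)=(A,B)$. For $j=J-1,\dots,0$, consider the nontrivial $\eps$-balanced exchanges inside $(A_{j+1},B_{j+1})$ that are supported in a single cell of $\pi_j$. Remove a maximal family of them with disjoint supports, and call the remaining pair $(A_j,B_j)$. It is $(\eps,\pi_j)$-free, so $O_{\pi_{j+1}}(A_j,B_j)\le\eps$. By Lemma \ref{lem:union}(i), $(A\setminus A_0,B\setminus B_0)$ is an exchange. It remains to bound $m_0$, where $m_j=\p(A_j\cup B_j)$.

Since $0\le m_0\le\dots\le m_J\le1$, there is $j<J$ with $m_{j+1}-m_j\le\eps$. The exchanges removed on the way from $(A,B)$ to $(A_{j+1},B_{j+1})$ are $\eps$-balanced and have disjoint supports, each contained in a cell of $\pi_{j+1}$. Hence
\[
\Delta_{\pi_{j+1}}(A_j,B_j)\le\Delta_{\pi_{j+1}}(A_{j+1},B_{j+1})+\eps\le\Delta_{\pi_{j+1}}(A,B)+2\eps\le\Delta_\pi(A,B)+2\eps .
\]
Now \eqref{eq:OD} gives $m_0\le m_j\le4\eps+\Delta_\pi(A,B)$.
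\end{proof}

A \emph{mixed act} on $\Gamma$ is a family $\phi=(\phi_x)_{x\in\Gamma}$ of nonnegative elements of $L^\infty(\p)$ with sum one. An act $f$ is identified with $(\id_{\{f=x\}})_{x\in\Gamma}$. The set $\Phi_\Gamma$ of mixed acts is convex and weak$^*$ compact. Its weak$^*$ topology is generated by the pseudometrics
\[
d_\pi(\phi,\psi)=\sum_{C\in\pi}\sum_{x\in\Gamma}\big|\E[(\phi_x-\psi_x)\id_C]\big| ,
\]
which increase under refinement. An act $f$ \emph{matches $\phi$ on $\pi$} if $d_\pi(f,\phi)=0$. Such acts exist because $\p$ is atomless. If $f_\pi$ matches $\phi$ on $\pi$ for every $\pi$, then $f_\pi\to\phi$ along the partitions directed by refinement.

\begin{lemma}\label{lem:ext}
Each $U_\Gamma$ has a unique weak$^*$ continuous extension to $\Phi_\Gamma$.
\end{lemma}

\begin{proof}
Write $U=U_\Gamma$ and fix $\delta>0$. By Lemma \ref{lem:uc} there is $\beta>0$ such that $\p(f\neq g)\le\beta$ implies $|U(f)-U(g)|\le\delta/2$. Put $\eps=\beta/(5|\Gamma|^2)$ and take $\pi$ from Lemma \ref{lem:transport}. We show that, for $f,g\in\X_\Gamma$,
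\begin{equation}\label{eq:weak}
d_\pi(f,g)<\eps\quad\Longrightarrow\quad|U(f)-U(g)|\le\delta .
\end{equation}

For a non-null cell $C\in\pi$, let $p_C$ and $q_C$ be the conditional distributions of $f$ and $g$ given $C$. Since $\p$ is atomless, there is $h\in\X_\Gamma$ that, given any such $C$, has distribution $p_C$ and is independent of $(f,g)$. Put $S_{xy}=\{g=x,\,h=y\}$. For $x\neq y$,
\[
\Delta_\pi(S_{xy},S_{yx})=\sum_C\p(C)\,|q_C(x)p_C(y)-q_C(y)p_C(x)|\le d_\pi(f,g)<\eps .
\]
For each unordered pair $\{x,y\}$, Lemma \ref{lem:transport} gives an exchange inside $(S_{xy},S_{yx})$ that leaves out probability at most $5\eps$. These exchanges have disjoint supports. Swapping the outcomes of $g$ on each of them yields an act $g'\sim g$ with $\p(g'\neq h)\le\beta$. Hence $|U(g)-U(h)|\le\delta/2$. The same argument applies with $f$ in place of $g$, and \eqref{eq:weak} follows.

If $f_{\pi'}$ matches $\phi$ on $\pi'$ for every $\pi'$, then by \eqref{eq:weak} the net $U(f_{\pi'})$ is Cauchy, and its limit does not depend on the choice of the acts. Define $U(\phi)$ as this limit. This extends $U$. Passing to the limit shows that \eqref{eq:weak} holds for mixed acts, so the extension is continuous. It is unique because acts are dense.
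\end{proof}

\subsection{Construction of the priors}

We keep the notation $U_\Gamma$, or simply $U$, for the extension. A mixed act $\phi$ is \emph{$r$-interior} if $\phi_x\ge r$ for all $x\in\Gamma$, and \emph{interior} if this holds for some $r>0$. For distinct $x,y\in\Gamma$, let $e_{xy}\in\R^\Gamma$ have entry $1$ at $x$, entry $-1$ at $y$, and zeros elsewhere. Thus $\phi+we_{xy}$ is obtained by shifting probability $w(\omega)$ from $y$ to $x$ in state $\omega$.

Let $W$ be the set of $w\in L^\infty(\p)$ such that, for every $\Gamma$, all distinct $x,y\in\Gamma$ and every interior $\phi\in\Phi_\Gamma$,
\begin{equation}\label{eq:W}
U_\Gamma(\phi+twe_{xy})=U_\Gamma(\phi)\qquad\text{for all $t$ near $0$}.
\end{equation}
The values of $t$ for which $\phi+twe_{xy}$ is interior form an open interval. For $w\in W$, the left side of \eqref{eq:W} is locally constant on this interval, and hence constant. Define
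\[
L=\Big\{\nu:\ \nu\text{ is a signed measure},\ \nu\ll\p,\ \textstyle\int w\,\mathrm d\nu=0\text{ for all }w\in W\Big\}.
\]
Neither $W$ nor $L$ depends on $n$.

\begin{lemma}\label{lem:W}
A function $w\in L^\infty(\p)$ belongs to $W$ if and only if $\int w\,\mathrm d\nu=0$ for all $\nu\in L$. If $\phi,\psi\in\Phi_\Gamma$ and $\psi_x-\phi_x\in W$ for all $x$, then $U(\phi)=U(\psi)$. In particular, $\succsim$ is $L$-based.
\end{lemma}

\begin{proof}
The set $W$ is closed under scalar multiplication. It is closed under addition, by applying \eqref{eq:W} twice with small $t$. Let a net in the unit ball of $W$ converge weak$^*$ to $w$. If $\phi$ is $r$-interior, then \eqref{eq:W} holds for every member of the net and all $|t|<r$, and so it holds for $w$ by continuity. By the Krein--\v Smulian theorem, $W$ is a weak$^*$ closed subspace. The first assertion now follows from the bipolar theorem.

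For the second, assume first that $\phi$ and $\psi$ are interior. Fix $y\in\Gamma$ and write $\psi-\phi=\sum_{x\neq y}(\psi_x-\phi_x)e_{xy}$. A short step along the segment from $\phi$ to $\psi$ is thus a succession of $|\Gamma|-1$ steps between interior mixed acts, each of the form \eqref{eq:W}. So $U$ is locally constant on the segment, and $U(\phi)=U(\psi)$. In general, mix both $\phi$ and $\psi$ with the constant uniform lottery on $\Gamma$, using the same weight, and let this weight tend to zero.
\end{proof}

\begin{lemma}\label{lem:dim}
The dimension of $L$ is at most $n$.
\end{lemma}

\begin{proof}
We first show that, for disjoint non-null $E_1,\dots,E_{n+1}$, there are $I\subseteq[n+1]$ and a nonzero $w\in W$ with
\begin{equation}\label{eq:sign}
w\ge0\text{ on }E_I,\qquad w\le0\text{ on }E_{I^c},\qquad w=0\text{ elsewhere}.
\end{equation}
Put $c=2^{-n-1}\min_i\p(E_i)$ and fix $m\in\N$. For each partition $\pi$, choose $E_i^\pi\subseteq E_i$ with $\p(E^\pi_i\cap C)=\p(E_i\cap C)/m$ for all $C\in\pi$. By Lemmas \ref{lem:small} and \ref{lem:union}(i), for some $I$ there is an exchange $(A_\pi,B_\pi)$ inside $(E^\pi_I,E^\pi_{I^c})$ with $\p(A_\pi\cup B_\pi)\ge c/m$. By construction,
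\begin{equation}\label{eq:thin}
\p((A_\pi\cup B_\pi)\cap C)\le\p(C)/m\qquad\text{for all }C\in\pi .
\end{equation}
Pass to a subnet along which $I$ is constant, $\id_{A_\pi}\to a$ and $\id_{B_\pi}\to b$ in the weak$^*$ topology. Every event is eventually a union of cells, so \eqref{eq:thin} gives $a+b\le1/m$. The function $w_m=m(a-b)$ therefore satisfies \eqref{eq:sign}, $|w_m|\le1$ and $\E[|w_m|]\ge c$.

Let $\phi\in\Phi_\Gamma$ be $(1/m)$-interior and let $x,y\in\Gamma$ be distinct. By \eqref{eq:thin}, there is an act $f_\pi$ that matches $\phi$ on $\pi$ and equals $y$ on $A_\pi$ and $x$ on $B_\pi$. Swapping these two outcomes gives the indifferent act $f_\pi+(\id_{A_\pi}-\id_{B_\pi})e_{xy}$. In the limit along the subnet,
\[
U(\phi+m^{-1}w_me_{xy})=U(\phi).
\]
If $\phi$ is $r$-interior, $0<t<r$ and $1/m\le r-t$, this identity can be applied $\lfloor tm\rfloor$ times in succession, giving
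\begin{equation}\label{eq:iterate}
U\Big(\phi+\frac{\lfloor tm\rfloor}{m}\,w_me_{xy}\Big)=U(\phi).
\end{equation}
Choose a subsequence of the integers $m$ along which $I$ is constant and $w_m\to w$ weakly in $L^2(\p)$. Since $|w_m|\le1$, the convergence is also weak$^*$. The limit satisfies \eqref{eq:sign}, and $\E[w(\id_{E_I}-\id_{E_{I^c}})]\ge c$, so $w\neq0$. Taking limits in \eqref{eq:iterate} gives \eqref{eq:W} for $0<t<r$. Negative $t$ is covered by interchanging $x$ and $y$. The construction of $w$ did not involve $\Gamma$, $x$, $y$ or $\phi$, so $w\in W$.

Now suppose that $L$ contains $n+1$ linearly independent measures, and let $h:\Omega\to\R^{n+1}$ be the vector of their densities. The support of the distribution of $h$ spans $\R^{n+1}$, so it contains a basis. Take disjoint closed balls $K_1,\dots,K_{n+1}$ centered at the basis vectors, so small that any choice of one point from each ball is a basis. The events $E_i=\{h\in K_i\}$ are disjoint and non-null. Let $w\in W$ be nonzero and satisfy \eqref{eq:sign}. By convexity of the balls, $\E[|w|h\id_{E_i}]=c_iz_i$ with $c_i=\E[|w|\id_{E_i}]$ and $z_i\in K_i$. Hence
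\[
0=\E[wh]=\sum_{i\in I}c_iz_i-\sum_{i\notin I}c_iz_i .
\]
This forces all $c_i$ to vanish, which contradicts $w\neq0$.
\end{proof}

\subsection{Theorem \ref{th:ref}}

\begin{proof}[Proof of Theorem \ref{th:ref}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem:radon}. Assume (i).

\textbf{Reduction to (S).} By $\p$-continuity, events of probability zero are null, and countable unions of null events are null. So there is a null event $N_0$ of maximal probability, and $A$ is null if and only if $\p(A\setminus N_0)=0$. If $\p(N_0)=1$, all acts are indifferent and every assertion holds with $L=\{0\}$. Otherwise replace $\p$ by $\p(\,\cdot\mid N_0^c)$. The functions $U_\Gamma$ remain continuous, because they do not depend on the values of an act on $N_0$. Now (S) holds with $\kappa=\p$.

By Lemmas \ref{lem:W} and \ref{lem:dim}, the preference is based on the space $L$ constructed above, and $\dim L\le n$. The elements of $L$ are absolutely continuous, hence atomless and zero on null events.

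\textbf{Minimality.} Let $\succsim$ be based on a finite-dimensional space $L'$ of atomless signed measures. Let $w$ be a bounded measurable function with $\int w\,\mathrm d\nu=0$ for all $\nu\in L'$. We show that $w\in W$. Take an interior $\phi$, in a version that is $r$-interior at every state, and put $\psi=\phi+twe_{xy}$ with $|t|\sup|w|<r$. Given $\pi$, apply Lyapunov's theorem to a basis of $L'$ together with the measures $\p(\,\cdot\cap C)$, $C\in\pi$. It gives acts $f_\pi$ and $g_\pi$ that match $\phi$ and $\psi$ on $\pi$ and satisfy
\[
\nu(f_\pi=z)=\int\phi_z\,\mathrm d\nu=\int\psi_z\,\mathrm d\nu=\nu(g_\pi=z)\qquad\text{for all }\nu\in L',\ z\in\Gamma .
\]
So $f_\pi\sim g_\pi$, and $U(\phi)=U(\psi)$ in the limit. Thus $w\in W$. Every element of $L$, viewed as a functional on bounded measurable functions, therefore vanishes on the common kernel of $L'$. As $L'$ is finite-dimensional, $L\subseteq L'$. This proves (iii).

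\textbf{Statement (a).} Lemma \ref{lem:dim}, applied with $n$ equal to the rank, shows that $\dim L$ is at most the rank. Lemma \ref{lem:radon} gives the reverse inequality. The remaining assertions were noted above.

\textbf{Statement (b).} Write $\nu(w)=(\int w\,\mathrm d\nu_i)_{i\in[d]}$. The map $T(\phi)=(\nu(\phi_x))_{x\in\Gamma}$ is affine and weak$^*$ continuous on $\Phi_\Gamma$. Its image is compact and convex, and equals $T(\X_\Gamma)$ by Lyapunov's theorem. By Lemma \ref{lem:W}, $U_\Gamma=\Psi\circ T$ for some function $\Psi$. A continuous map from a compact space onto a Hausdorff space is a quotient map, so $\Psi$ is continuous.

\textbf{Statement (c).} Let $\succsim$ be monotone. The map $\nu:L^\infty(\p)\to\R^d$ is onto, with kernel $W$. Let $K$ be the closure of the convex cone $K_0=\{\nu(w):w\ge0\}$. We claim that
\begin{equation}\label{eq:cone}
U(\phi+we_{xy})\ge U(\phi)\quad\text{if }x\succsim y,\ \nu(w)\in K,\text{ and both mixed acts are interior}.
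\end{equation}

Suppose first that $w\ge0$. An act matching $\phi$ on $\pi$ can be turned into one matching $\phi+we_{xy}$ on $\pi$ by replacing $y$ with $x$ on a suitable event. Monotonicity and a passage to the limit give \eqref{eq:cone}.

Next suppose that $\nu(w)=\nu(w')$ with $w'\ge0$. For interior $\psi$ and small $t>0$, Lemma \ref{lem:W} and the first case give $U(\psi+twe_{xy})=U(\psi+tw'e_{xy})\ge U(\psi)$. A continuous function on an interval is nondecreasing if, at every point, its values immediately to the right are at least its value there. Applying this to $t\mapsto U(\phi+twe_{xy})$ on $[0,1]$ gives \eqref{eq:cone}.

Finally, let $\nu(w)\in K$. Using a linear right inverse of $\nu$, we find $w_k\to w$ uniformly with $\nu(w_k)\in K_0$. For large $k$ the mixed act $\phi+w_ke_{xy}$ is interior, and \eqref{eq:cone} follows by continuity.

If both $\nu(w)$ and $-\nu(w)$ lie in $K$, then \eqref{eq:cone}, used in both directions, gives \eqref{eq:W} whenever $x\succsim y$. Since $e_{yx}=-e_{xy}$, it gives \eqref{eq:W} for all $x,y$. So $w\in W$ and $\nu(w)=0$. Thus $K\cap(-K)=\{0\}$. It follows that the dual cone $K^*=\{\xi:\xi\cdot z\ge0\text{ for all }z\in K\}$ spans $\R^d$, because a vector orthogonal to $K^*$ lies, with its negative, in $K^{**}=K$. A vector $\xi$ is in $K^*$ exactly when $\sum_i\xi_i\nu_i$ is a nonnegative measure. Hence $L$ is spanned by $\mathcal P$. Moreover, $\nu(w)\in K$ if and only if $\E^P[w]\ge0$ for all $P\in\mathcal P$.

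Let $f$ and $g$ satisfy the hypothesis of \eqref{eq:fsd}. By monotonicity we may replace indifferent outcomes with a common representative, so that the acts take values in $\Gamma=\{x_1\succ\dots\succ x_m\}$. Put $w_j=\id_{\{\omega:f(\omega)\succsim x_j\}}-\id_{\{\omega:g(\omega)\succsim x_j\}}$. Then $\nu(w_j)\in K$ and, as mixed acts,
\[
f-g=\sum_{j<m}w_je_{x_jx_{j+1}} .
\]
Mix both $f$ and $g$ with the constant uniform lottery, giving it weight $\eps\in(0,1)$. A short step along the segment from the mixed $g$ to the mixed $f$ is a succession of steps of the form \eqref{eq:cone}. So $U$ is nondecreasing along the segment. Letting $\eps\to0$ gives $U(f)\ge U(g)$.
\end{proof}

\subsection{Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (i). By Proposition \ref{prop:ref}, Theorem \ref{th:ref} applies, and $\succsim$ is monotone. This gives (iii), the equality of $\dim L$ and the rank, and \eqref{eq:fsd}. Members of $\mathcal P$ vanish on null events by Theorem \ref{th:ref}(a). Conversely, an event on which they all vanish is null, because $\succsim$ is $\mathcal P$-based.

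Statement (iii) implies (ii) by choosing a basis of $L$ in $\mathcal P$.

Assume (ii), with priors $P_1,\dots,P_n$. Put $Q=\sum_iP_i$ and take $\kappa$ from Lemma \ref{lem:sub}. Let $T$ be an atom of $Q$. For each $k$, divide $T$ into finitely many events of submeasure less than $1/k$. One of them, $T_k$, carries all the mass of $T$. Then $\bigcap_kT_k$ is a null event that carries all the mass of $T$. Since $Q$ has at most countably many atoms, the priors are atomless outside a null event. Lemma \ref{lem:radon} gives (i).
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Corollary \ref{cor:duet}]
As noted in Section \ref{sec:duet}, statement (i) is Axiom \ref{ax:EX} with $n=2$. If it holds, let $P$ and $Q$ be the endpoints of the compact segment $\mathcal P$, which may coincide. Dominance under both implies dominance under all members of $\mathcal P$, so \eqref{eq:fsd} gives (ii). Conversely, (ii) implies that $\succsim$ is $\{P,Q\}$-based, and Theorem \ref{th:main} gives (i).
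\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
Each preference is $\Q$-based and is $\p$-continuous for the average $\p$ of $\Q$. By Theorem \ref{th:ref}, it has a prior space $L$ contained in the span of $\Q$. For the reverse inclusion, it suffices to show that a bounded measurable $w$ annihilated by $L$ has $\E^Q[w]=0$ for all $Q\in\Q$.

For $s\in(0,1)$ and small $|t|$, Lyapunov's theorem gives an event $A_{s,t}$ with $Q(A_{s,t})=s+t\,\E^Q[w]$ for all $Q\in\Q$. Then $\nu(A_{s,t})=s\,\nu(\Omega)$ for all $\nu\in L$. So, for outcomes with $u(x)>u(y)$, the value of $xA_{s,t}y$ does not depend on $t$.

In case (i), this value is a strictly increasing function of $(s+t\E^P[w])/(1-s-t\E^Q[w])$. Hence $(1-s)\E^P[w]+s\E^Q[w]=0$ for all $s$, and both expectations vanish. In case (ii), $\min_{Q}t\,\E^Q[w]=0$ for both signs of $t$, so all the expectations vanish. In case (iii), the value is strictly concave in $t$ unless they all vanish.
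\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:risk}]
The preference on simple random variables is monotone and $\p$-continuous. Necessity of the axiom follows from Lemma \ref{lem:radon}. If the axiom holds, Theorem \ref{th:ref} gives at most $n$ absolutely continuous probabilities on which this preference is based. If $X,Y\in L^\infty(\p)$ have the same distribution under each of them, so do $\lfloor kX\rfloor/k$ and $\lfloor kY\rfloor/k$. These simple variables have the same value under $\rho$, and letting $k\to\infty$ gives $\rho(X)=\rho(Y)$.
\end{proof}

\section{Exchangeable events need not be equally likely}\label{app:urn}

Let $\Omega=\{\mathrm{red},\mathrm{black},\mathrm{yellow}\}\times[0,1]$, and write $R$, $B$ and $Y$ for the three color events. Let $Q_1$ and $Q_2$ be the products of Lebesgue measure with $(1/3,1/6,1/2)$ and $(1/3,1/2,1/6)$. Evaluate real-valued acts by $\min_i\E^{Q_i}[f]$, and put $v(A)=\min_iQ_i(A)$. The four standard axioms hold. By Proposition \ref{prop:models}, the prior space is spanned by $Q_1$ and $Q_2$, and the rank is two.

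Let $B_0$ and $Y_0$ be the parts of $B$ and $Y$ where the second coordinate is at most $1/2$. Suppose that an exchange $(A,A')$ inside $(B_0,Y_0)$ occupies fractions $a$ of $B$ and $a'$ of $Y$. From $v(A)=v(A')$ we get $a=a'\le1/2$. Adding $B\setminus A$ to both events gives
\[
\frac16=v(B)=v((B\setminus A)\cup A')=\frac16+\frac a3 ,
\]
so $a=0$. Thus $B_0$ and $Y_0$ form an Ellsberg family. The events $R$ and $B_0\cup Y_0$ are exchangeable, since both have probability $1/3$ under both priors.

The whole events $B$ and $Y$ are also exchangeable, because swapping their outcomes only interchanges the two expected values. Yet any finite set of atomless priors on which the preference is based has $Q_1$ in its span, and so one of its members gives $B$ and $Y$ different probabilities. The priors in Theorem \ref{th:main} therefore cannot be defined as the measures that agree on exchangeable events.

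\end{document}
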